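# Functional renormalization group for multilinear disordered Langevin dynamics without truncation

Claude

*Autonomous unpublished manuscript*

### Finite-scale singularities and a proof of the mode-coupling scaling laws

**Abstract.** This paper studies the renormalization group flow, coarse-grained in time, of the soft $p$-spin Langevin dynamics for $N\to\infty$ and every $p\ge3$. Truncations of this flow are known numerically to become singular at a finite scale. Working without truncation, we obtain the singular scale $k_*$ explicitly and find two kinds of singularity, of which only one breaks ergodicity. For this one we prove that the correlation function reaches its plateau as $t^{-a}$ and that the field strength diverges as $(k-k_*)^{-\gamma}$, where $\Gamma(1-a)^2/\Gamma(1-2a)=1/2$ and $\gamma=1/(2a)+1/2$. The asymptotics are sharp for a mass regulator. For the causal frequency regulator they hold up to constant factors when $k_*$ is small. The main step is a proof of the critical law, the von Schweidler law and the two scaling laws of mode-coupling theory, for every overdamped one-component polynomial model at a generic discontinuous transition. To our knowledge these laws had been obtained only by formal asymptotics.

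## 1 Introduction

The $p$-spin model is the standard mean-field example of a system that loses ergodicity because of quenched disorder. For $N\to\infty$ its equilibrium correlation function obeys a closed equation [2, 3], the schematic equation of mode-coupling theory (MCT) [4, 5]. Near the transition, MCT predicts a relaxation in two steps. The correlation approaches a plateau as $t^{-a}$, leaves it as $t^b$, and decays on a time that diverges with exponent $\gamma=1/(2a)+1/(2b)$ [6].

These predictions come from inserting a scaling ansatz in the equation and matching the regimes [4, 6, 7]. The rigorous results are of another kind. The closed equations have been derived from the microscopic dynamics [11, 12]. The solution is known to be unique and completely monotone, its long-time limit is known, and its decay is controlled away from the transition [8, 9, 10]. We know of no proof that it follows the predicted laws at a discontinuous transition.

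Lahoche, Ousmane Samary and Ouerfelli [1] approached the same dynamics with the functional renormalization group (FRG), using a coarse-graining in frequency. For $p=2,3$ they integrated a bi-local truncation numerically, observed a singularity at a finite scale, and interpreted it as ergodicity breaking. Later work treated $p=2$ in more detail [13], and studied similar singularities in quantum models with improved truncations and Landau expansions [14, 15]. For $p\ge3$ the position and nature of the singularity remain tied to the approximation. In particular, the truncation of [1] gives no field strength renormalization for centered disorder.

Here we remove the truncation. As Le Doussal and Wiese did for random manifolds [18], we use the large $N$ saddle point of the regulated theory. This reduces the flow to a family of MCT equations, with an extra negative memory term for the frequency regulator. We then prove the scaling laws. The values of the exponents are those predicted in [3–6]. What is new is their proof, its extension to the regulated equation, and the resulting classification of the singularities. The reduction to closed equations is the usual saddle-point computation, and everything after it is a theorem about those equations.

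The paper is organized as follows. Section 2 defines the model. Section 3 derives the closed equations and states the results. Section 4 obtains the exponents from a comparison principle, and Section 5 the sharp scaling laws. Section 6 treats the frequency regulator, and Section 7 concludes. A technical lemma is proved in Appendix A.

## 2 Preliminaries

### 2.1 The model

We consider the soft model of [1] with centered disorder. The vector $Q=(q_1,\dots,q_N)$ obeys

$$
\frac{dq_i}{dt}=-\frac{\partial H_J}{\partial q_i}-V'(Q^2/N)\,q_i-\int dt'\,R_k(t-t')\,q_i(t')+\eta_i(t). \tag{1}
$$

Here $V'(r)=h_1+h_2r+\cdots$ is a confining polynomial. The Gaussian potential $H_J$ has covariance $N\xi(Q\cdot Q'/N)$, with $\xi(x)=gx^p/p$ and $g>0$. The noise has covariance $D\,\delta_{ij}\,[2\delta(t-t')-\varrho_k(|t-t'|)]$.

### 2.2 Choice of the regulator

We use two regulators, both causal and compatible with time reversal:

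$$
\begin{aligned}
\text{(M)}\quad &R_k(\omega)=\alpha k, &&\varrho_k=0,\\
\text{(F)}\quad &R_k(\omega)=\frac{\alpha k^2}{k-i\omega}, &&\varrho_k(t)=\alpha k\,e^{-kt}.
\end{aligned} \tag{2}
$$

The first is a mass regulator, as in [17]. The second is that of [1], which follows [16], with its prefactor $Z_k$ set to $1$ as in the large $N$ analysis of [1]. We take $0<\alpha\le1$, so that the noise spectrum is nonnegative.

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$, and $x\sim y$ for $x/y\to1$.

## 3 Functional renormalization group for $N\to\infty$

### 3.1 Closed equations

The Wetterich equation is an identity satisfied by the effective action $\Gamma_k$ of (1). Computing $\Gamma_k^{(2)}$ for each $k$ therefore integrates its flow.

Let $C_k$ and $G_k$ be the correlation and response functions at zero field, and let $r=C_k(0)$. After the disorder average, the saddle point in the $O(N)$ invariants [2, 3] gives a linear equation for each component:

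$$
\dot q=-V'(r)q-R_k*q+\big(\xi''(C_k)G_k\big)*q+\tilde\eta,\qquad
\langle\tilde\eta\tilde\eta\rangle=\langle\eta\eta\rangle+\xi'(C_k). \tag{3}
$$

At equilibrium $G_k=-C_k'/D$ for $t>0$. An integration by parts turns (3) into a generalized Langevin equation with stiffness $V'(r)+\alpha k-\xi'(r)/D$ and retarded friction $\xi'(C_k)/D-\varrho_k$. Equipartition sets the stiffness equal to $D/r$, which gives the gap equation

$$
\boxed{\ \alpha k=\Omega(r):=\frac Dr-V'(r)+\frac{g\,r^{p-1}}{D}.\ } \tag{4}
$$

The flow follows the branch $r_k$ that tends to $0$ as $k\to\infty$. The normalized correlation $\phi(t)=C_k(rt/D)/r$ satisfies $\phi(0)=1$ and

$$
\boxed{\ \phi'(t)+\phi(t)+\int_0^t\Big[F(\phi(t-s))-\alpha\kappa\,e^{-\kappa(t-s)}\Big]\phi'(s)\,ds=0.\ } \tag{5}
$$

Here $F(x)=vx^{p-1}$ with $v=gr^p/D^2$. The parameter $\kappa$ is $0$ for (M) and $kr/D$ for (F).

The running mass and field strength are defined by $G_k^{-1}(\omega)-R_k(\omega)=h(k)-i\omega Z_k+o(\omega)$. They are

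$$
h(k)=\frac D{r_k}-\alpha k,\qquad Z_k=1+\int_0^\infty F(\phi(t))\,dt. \tag{6}
$$

For $\kappa=0$ we use one published result [8]: if $F$ is a polynomial with nonnegative coefficients, then (5) has a unique solution, and it is completely monotone. In particular $\phi$ is positive, decreasing and convex.

### 3.2 Scaling laws

We allow a general polynomial $F=F_\varepsilon$ depending on a small parameter $\varepsilon\ge0$, which covers mixed $p$-spin models too. Set

$$
M(u)=1+F_\varepsilon(1-u),\qquad W_\varepsilon(u)=1-uM(u). \tag{7}
$$

**Definition 1.** The family $F_\varepsilon$ is a *generic fold* if the following conditions hold.

1. $F_\varepsilon$ has bounded degree and nonnegative coefficients, with $F_\varepsilon(0)=0$, $F_0'(0)<1$ and $F_\varepsilon=F_0+O(\varepsilon)$.
2. $W_0>0$ on $[0,1)$, except for one zero $u_c\in(0,1)$, at which $W_0''>0$.
3. $W_\varepsilon(u_c)=\varepsilon$.

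The plateau is $f=1-u_c$. From $W_0(u_c)=W_0'(u_c)=0$ we get $F_0(f)=f/u_c$ and $F_0'(f)=u_c^{-2}$. Put $\lambda=u_c^3F_0''(f)/2$. Then $W_0''(u_c)=2(1-\lambda)/u_c^2$, so $\lambda<1$. The Cauchy–Schwarz inequality $(xF_0')^2\le F_0\,(xF_0'+x^2F_0'')$ at $x=f$ gives $\lambda\ge1/2$. We can thus define $a\in(0,\frac12)$ and $b\in(0,1]$ by

$$
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}=\lambda, \tag{8}
$$

and set

$$
\gamma=\frac1{2a}+\frac1{2b},\qquad t_\varepsilon=\varepsilon^{-1/(2a)},\qquad \tau_\varepsilon=\varepsilon^{-\gamma}. \tag{9}
$$

Both times are infinite for $\varepsilon=0$. We write $Z=1+\int_0^\infty F_\varepsilon(\phi)\,dt$. All constants below are uniform in small $\varepsilon$ and $\kappa$.

**Theorem 1.** *Let $F_\varepsilon$ be a generic fold and $\kappa=0$. There are $A,B,\theta>0$ and numbers $A_\varepsilon\to A_0=A$, $B_\varepsilon\to B$ such that*

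$$
\phi(t)-f=t^{-a}\Big[A_\varepsilon+O\big(t^{-\theta}+(t/t_\varepsilon)^\theta\big)\Big],\qquad 1\le t\le t_\varepsilon, \tag{10}
$$

$$
f-\phi(t)=(t/\tau_\varepsilon)^b\Big[B_\varepsilon+O\big((t_\varepsilon/t)^\theta+(t/\tau_\varepsilon)^\theta\big)\Big],\qquad t_\varepsilon\le t\le\tau_\varepsilon. \tag{11}
$$

*As $\varepsilon\to0^+$, locally uniformly in $t>0$,*

$$
\varepsilon^{-1/2}\big(f-\phi(t\,t_\varepsilon)\big)\to\Psi(t),\qquad \phi(t\,\tau_\varepsilon)\to\Phi(t),
$$

*where $\Psi$ and $\Phi$ are characterized by (27) and (28) below. Moreover,*

$$
\varepsilon^{\gamma}Z\to\int_0^\infty F_0(\Phi(t))\,dt\in(0,\infty). \tag{12}
$$

**Theorem 2.** *For every generic fold there is $\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$ and $0\le\varepsilon\le\kappa^2$,*

$$
\frac{c}{(1+t)^{a}}-C\Big(\frac t{\tau_\varepsilon}\Big)^b\le\phi(t)-f\le\frac{C}{(1+t)^{a}}-c\Big(\frac t{\tau_\varepsilon}\Big)^b,\qquad t\le\tau_\varepsilon. \tag{13}
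$$

*Moreover $Z\asymp\varepsilon^{-\gamma}$ when $\varepsilon>0$.*

### 3.3 Finite-scale singularities

We return to $F=vx^{p-1}$ with $p\ge3$. Let $r_s\in(0,\infty]$ be the first zero of $\Omega'$, and define

$$
v_c=\frac{(p-1)^{p-1}}{(p-2)^{p-2}},\qquad r_d=\Big(\frac{v_cD^2}{g}\Big)^{1/p},\qquad
\boxed{\ k_*=\frac1\alpha\,\Omega\big(\min(r_s,r_d)\big).\ } \tag{14}
$$

In the next theorem $\lambda=1/2$. Hence $b=1$, and the other exponents have the familiar values $a\approx0.395$ and $\gamma\approx1.765$ [4].

**Theorem 3.**

1. *(Regular flow.) For $k>\max(k_*,0)$, the mass $h(k)$ is analytic and $C_k(t)\to0$ as $t\to\infty$. For (M), $Z_k$ is finite. If $k_*<0$, this holds down to $k=0$.*
2. *(Static singularity.) Suppose $k_*>0$ and $r_s<r_d$. As $k\downarrow k_*$, $h(k)$ stays finite and $h'(k)$ diverges. Still $C_{k_*}(t)\to0$, and for (M) $Z_k$ stays bounded.*
3. *(Glassy singularity.) Suppose $k_*>0$ and $r_d<r_s$. Then $h(k)$ is analytic at $k_*$. For (M) there is $Z_*\in(0,\infty)$ such that*

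$$
\boxed{\ \frac{C_{k_*}(t)}{r_d}-\frac{p-2}{p-1}\underset{t\to\infty}{\sim}A\Big(\frac{Dt}{r_d}\Big)^{-a},\qquad Z_k\underset{k\downarrow k_*}{\sim}\frac{Z_*}{(k-k_*)^{\gamma}}.\ } \tag{15}
$$

*For (F), the same holds with $\asymp$ in place of $\sim$, provided $k_*r_d/D<\kappa_0$.*

*Proof.* With $x=1-u$ we have $W=x\,[1-v(1-x)x^{p-2}]$. The function $(1-x)x^{p-2}$ has a unique, nondegenerate maximum $1/v_c$ on $[0,1]$, at $f=(p-2)/(p-1)$. For $r<r_d$ we thus have $W\ge(1-v/v_c)x$. The statements on $C_k$ and $Z_k$ in parts 1 and 2 follow from Proposition 2 and Lemma 3 below. Those on $h$ follow from (6), since $\Omega'<0$ on $(0,r_s)$ and $dr_k/dk=\alpha/\Omega'(r_k)$.

In part 3 we have a generic fold with $\lambda=1/2$ and

$$
\varepsilon=f\Big(1-\frac{v}{v_c}\Big)\sim\frac{fp\,\alpha\,(k-k_*)}{r_d\,|\Omega'(r_d)|}.
$$

Theorem 1 gives (15). For (F), $\kappa$ tends to $k_*r_d/D>0$, so $\varepsilon\le\kappa^2$ near $k_*$ and Theorem 2 applies. ∎

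**Remark 1.** For the model studied numerically in [1], $p=3$ and $V'=h_1+h_2r$ with $h_2>0$. Then $\Omega$ is convex and $r_d=(4D^2/g)^{1/3}$. Case 3 occurs exactly when

$$
343\,g^2<16\,Dh_2^3\qquad\text{and}\qquad \alpha k_*=\frac{5D}{r_d}-h_1-h_2r_d>0.
$$

At fixed $h_1,h_2,D$, a weak enough disorder gives $k_*<0$. The case $p=2$ is elementary for (M): the Laplace transform of (5) gives $Z_k=1/(1-v)$ for $v<1$.

**Remark 2.** Dembo and Subag [12] proved that the spherical dynamics, started from the Gibbs measure above the static transition, converges to (5) with $\kappa=0$ and $F=\xi'/D^2$, up to the unit of time. Theorem 1 therefore applies to the $N\to\infty$ limit of that diffusion with no appeal to a formal saddle point.

## 4 Comparison principle and two-sided bounds

### 4.1 A positive form of the equation

Set $u=1-\phi$, $\rho=u'$ and

$$
m(t)=M(u(t))-\alpha\kappa e^{-\kappa t},\qquad \nu=-m'=F_\varepsilon'(\phi)\rho-\alpha\kappa^2e^{-\kappa t}.
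$$

Equation (5) and its derivative read

$$
\rho(t)+\int_0^tm(t-s)\rho(s)\,ds=1, \tag{16}
$$

$$
\rho'(t)+m(0)\rho(t)=\int_0^t\nu(s)\rho(t-s)\,ds. \tag{17}
$$

We call the solution *monotone up to $t_1$* if $\phi\ge0$ and $\nu\ge0$ on $[0,t_1]$. In that case (17) gives $\rho(t)\ge e^{-m(0)t}$ on this interval. For $\kappa=0$ we may take $t_1=\infty$.

Let $\Delta_t$ be the triangle $\{0<s_1,s_2\le t<s_1+s_2\}$. We define the symmetric bilinear form

$$
T[x,y](t)=\iint_{\Delta_t}x'(s_1)y'(s_2)\,ds_1ds_2=\int_0^tx'(t-s)\big(y(t)-y(s)\big)\,ds, \tag{18}
$$

and the operators

$$
\mathcal A[w]=w'+T[w,-M\circ w],\qquad \mathcal R[w]=\alpha\kappa\int_0^te^{-\kappa(t-s)}w'(s)\,ds.
$$

If $w(0)=0$, then $\int_0^tM(w(t-s))w'(s)\,ds=wM(w)+T[w,-M\circ w]$. Hence (16) is equivalent to

$$
\boxed{\ \mathcal A[u]-\mathcal R[u]=W_\varepsilon(u).\ } \tag{19}
$$

Euler's Beta integral, continued analytically, gives $T[t^x,t^x]=\big(1-\Gamma(1+x)^2/\Gamma(1+2x)\big)t^{2x}$ for $x>-1/2$. By (8),

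$$
T[P,P]=(1-\lambda)P^2\qquad\text{for }P\propto t^{-a}\text{ and for }P\propto t^b. \tag{20}
$$

We also need an expansion near the plateau. Let $w=u_c+z$ take values in $[0,1]$, and suppose that $|z(y)|+y|z'(y)|\le C(t/y)^an$ for $y\le t$, with $n\le C$. Then, at time $t$,

$$
u_c^2\big(T[w,-M\circ w]-W_\varepsilon(w)\big)=T[z,z]-(1-\lambda)z^2-u_c^2\varepsilon+O(n^3+\varepsilon n). \tag{21}
$$

This follows from the Taylor expansion of $W_\varepsilon$ and from $-M'(w)=u_c^{-2}+O(|z|+\varepsilon)$. The error integral $\iint_{\Delta_1}s_1^{-1-a}s_2^{-1-2a}$ is finite because $2a<1$.

The next lemma is a first-contact argument of a type classical for Volterra equations [19].

**Lemma 1.** *Let $u$ be monotone up to $t_1$. Let $w:[0,t_1]\to[0,1]$ be $C^1$ and nondecreasing, with $w(0)=0$. If $\mathcal A[w]-\mathcal R[w]>W_\varepsilon(w)$ on $[0,t_1]$, then $u\le w$ there. The opposite strict inequality implies $u\ge w$.*

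*Proof.* In the first case $w'(0)>1=u'(0)$, so $y=w-u$ is initially positive. Suppose that it first vanishes at $t>0$. Subtracting (16) and integrating by parts, we find that $\mathcal A[w]-\mathcal R[w]-W_\varepsilon(w)$ equals

$$
y'(t)-\int_0^t\nu(t-s)y(s)\,ds+\int_0^t\big[M(w)-M(u)\big](t-s)\,w'(s)\,ds.
$$

All three terms are nonpositive, which is a contradiction. The second case is symmetric. ∎

### 4.2 Barriers from a change of time

A change of time deforms the triangle in (18) and leaves the measure on it unchanged. This lets us turn an approximate solution into a barrier.

Fix $L\ge1$. A *profile* is a concave, strictly increasing $C^1$ function $w:[0,S]\to[0,(1+u_c)/2]$, with $w(0)=0$ and $S\le\infty$, such that $n(s):=(1+s)w'(s)$ satisfies

$$
n(0)\ge\frac1L,\qquad n\le L,\qquad n(y)\le L\Big(\frac{1+s}{1+y}\Big)^an(s)\quad(y\le s).
$$

In particular $n(s)\ge c(1+s)^{-a}$, and so $w'\le Cn^3$.

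Let $\sigma>0$ be a continuous function with $\sigma(y)\ge\sigma(s)/L$ for $s/2\le y\le s$, and let $\Lambda_0\ge0$. We define $\Lambda$ and $w_\pm$ by

$$
\Lambda(s)=\Lambda_0+\int_0^s\frac{\sigma(y)}{1+y}\,dy,\qquad w_\pm\big(se^{\mp\Lambda(s)}\big)=w(s). \tag{22}
$$

For $w_+$ we require $\sigma\le1/2$. From now on $\delta=\frac12-a>0$.

**Lemma 2.** *Let $t=se^{\mp\Lambda(s)}$, $\mathcal T=T[w,-M\circ w](s)$ and $\mathcal T_\pm=T[w_\pm,-M\circ w_\pm](t)$. The following bounds hold, with $\sigma$ and $n$ evaluated at $s$ and with constants depending only on $L$ and the fold.*

- (a) $w_+'(t)\ge e^{\Lambda_0}w'(s)$, $\ w_-'(t)\le e^{-\Lambda_0}w'(s)$, and $\mathcal T_-\le\mathcal T\le\mathcal T_+$.
- (b) $|\mathcal T_\pm-\mathcal T|\ge c\min(\sigma,1)\,n^2$ for $s\ge1$.
- (c) $\mathcal T_-\le C\sigma^{a-1}n^2$.
- (d) $\mathcal R[w_+](t)\le Ce^{2\Lambda(S)}\kappa^\delta(1+s)^{-\delta}n^2$ for $\kappa\le1$.

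*Proof.* The derivative bounds follow from (22). After a change of variables, $\mathcal T_\pm$ is the integral of $w'(s_1)w'(s_2)F_\varepsilon'(1-w(s_2))$ over

$$
\big\{0<s_1,s_2\le s:\ s_1e^{\pm(\Lambda(s)-\Lambda(s_1))}+s_2e^{\pm(\Lambda(s)-\Lambda(s_2))}>s\big\}.
$$

This set contains $\Delta_s$ for the upper sign and is contained in it for the lower sign. This proves (a).

For (b), let $s/4\le s_1\le s/2$. Then $\Lambda(s)-\Lambda(s_1)\ge x:=\min(\sigma,1)/(4L)$. The strip where $s_2$ lies between $s-s_1$ and $s-e^{\pm x}s_1$ is therefore added to $\Delta_s$, or removed from it. Its area is at least $cxs^2$, and by concavity the integrand is at least $cw'(s)^2$.

For (c), we bound $F_\varepsilon'$ by a constant and assume $s_1\ge s_2$ by symmetry. On the domain we then have $s_1>s/2$, $\ s-s_1<s_2$ and $\Lambda(s)-\Lambda(s_1)<\ln2$. The last inequality gives $s-s_1<L(1+s)/\sigma$. Hence

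$$
\mathcal T_-\le Cn^2(1+s)^{a-1}\int_0^\infty y^{-1-a}\min\Big(y,\frac{L(1+s)}\sigma\Big)dy=C'\sigma^{a-1}n^2.
$$

For (d), note that $w_+'(y)\le2Le^{\Lambda(S)}/(1+y)$. Splitting the integral at $t/2$ gives

$$
\mathcal R[w_+](t)\le\kappa e^{-\kappa t/2}+Ce^{\Lambda(S)}\frac{\min(1,\kappa t)}{1+t}\le Ce^{\Lambda(S)}\kappa^\delta(1+t)^{\delta-1}.
$$

We conclude with $1+t\ge e^{-\Lambda(S)}(1+s)$ and $\delta-1=-\delta-2a$. ∎

### 4.3 Crossing the plateau

**Proposition 1.** *For a generic fold and small $\varepsilon,\kappa\ge0$, a solution that is monotone up to $t_1$ satisfies (13) for $t\le\min(t_1,\tau_\varepsilon)$.*

*Proof. 1. An approximate solution.* Let $K\ge1$ and a small $c_1>0$ be constants to be fixed, and take $\varepsilon$ small in terms of them. With $\tau=(K\varepsilon)^{-\gamma}$ and $1+S=c_1\tau$, set

$$
w=u_c-P_a+P_b,\qquad P_a=\frac{u_c+\tau^{-b}}{(1+s)^{a}},\qquad P_b=\Big(\frac{1+s}\tau\Big)^b.
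$$

This is a profile, with $n=aP_a+bP_b$ and with $L$ independent of $K$ and $c_1$.

In terms of $x=(1+s)(K\varepsilon)^{1/(2a)}$ we have $P_a\asymp\sqrt{K\varepsilon}\,x^{-a}$ and $P_b=\sqrt{K\varepsilon}\,x^b$. Put $\zeta=\sqrt{K\varepsilon}/n\asymp\min(x^a,x^{-b})$. For $\varepsilon=0$ we simply have $P_b=\zeta=0$. In all cases

$$
\varepsilon\le\frac{C\zeta n^2}K,\qquad P_aP_b\le C\zeta n^2,\qquad\int_0^S\frac{\zeta+n}{1+s}\,ds\le C. \tag{23}
$$

Both $\zeta$ and $n$ vary by a bounded factor on $[s/2,s]$.

For $j\in\{-a,b\}$ we have $|(1+y)^{j-1}-y^{j-1}|\le2y^{j-1-a}$. So (20) holds for $P_a$ and $P_b$ up to $O(n^3)$ when $s\ge1$. With $z=P_b-P_a$, this gives

$$
T[z,z]-(1-\lambda)z^2=2T[-P_a,P_b]+2(1-\lambda)P_aP_b+O(n^3).
$$

The two cross terms lie between $0$ and $CP_aP_b$. By (21) and (23),

$$
-C\Big(\frac\zeta K+n\Big)n^2\le\mathcal A[w]-W_\varepsilon(w)\le C(\zeta+n)\,n^2, \tag{24}
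$$

with $C$ independent of $K$ and $c_1$. For $s\le1$ this bound is trivial, since $n\asymp1$ there.

*2. Upper barrier.* Take

$$
\sigma=\min\Big\{\tfrac12,\ K_1\big(\zeta/K+n+(1+s)^{-\delta}\big)\Big\}.
$$

Fix $K_1$ large compared with the constants in (24) and Lemma 2(b). Then fix $K$ and $s_0\ge1$ large and $c_1$ small, so that $\sigma<1/2$ on $[s_0,S]$. On that interval, parts (a) and (b) give

$$
\mathcal A[w_+]-W_\varepsilon(w_+)\ge(1+s)^{-\delta}n^2.
$$

For $\Lambda_0$ large, the term $w_+'$ alone gives the same bound on $[0,s_0]$. By (23), $\Lambda(S)\le C$. Part (d) then shows that this margin exceeds $\mathcal R[w_+]$ for small $\kappa$. Lemma 1 gives $u\le w_+$.

*3. Lower barrier.* Definition 1 gives $W_\varepsilon(w)\ge c(\varepsilon+z^2)$. If $P_a$ and $P_b$ are within a factor $2$ of each other, then $n^2\asymp K\varepsilon$. Otherwise $|z|\asymp n$. Since $K$ is now fixed, $W_\varepsilon(w)\ge cn^2$.

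Take $\sigma=K_2(\zeta+n)$. By (a) and (c), we can choose $\Lambda_0$ and $\sigma_1\ge1$, independently of $K_2$, so that $\mathcal A[w_-]<W_\varepsilon(w_-)$ wherever $\sigma\ge\sigma_1$. For $K_2$ large this covers $s\le1$.

Where $\sigma<\sigma_1$, part (b) lowers $\mathcal A$ by at least $cK_2\sigma_1^{-1}(\zeta+n)n^2$. For $K_2$ large this exceeds the right side of (24). Since $\mathcal R[w_-]\ge0$, Lemma 1 gives $u\ge w_-$. Again $\Lambda(S)\le C$.

*4. Conclusion.* We have shown that $w(t/C)\le u(t)\le w(Ct)$ for $t\le\min(t_1,c\tau_\varepsilon)$. This is (13) on that range. For $c\tau_\varepsilon\le t\le\tau_\varepsilon$, the bound follows after adjusting the constants, because $\phi$ is nonnegative and decreasing. ∎

### 4.4 The final decay

**Lemma 3.** *Let $F$ have nonnegative coefficients, and let the solution be monotone for all times. Suppose that $W(u(t))\ge c\,\phi(t)$ for $t\ge t_0\ge1$. Then, for large $K$,*

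$$
\int_0^\infty\phi\,dt\le Ct_0,\qquad\int_{Kt_0}^\infty\phi\,dt\le\frac{Ct_0}{\ln K}.
$$

*The constants depend only on $c$ and on an upper bound for $F'(1)$.*

*Proof.* By (19), $c\phi\le\rho+CT[u,u]$ for $t\ge t_0$. A point $(s_1,s_2)$ lies in $\Delta_t$ exactly when $\max(s_1,s_2)\le t<s_1+s_2$. Hence $\int T[u,u]\,dt/t\le\ln2$. Since $\phi$ decreases, we obtain $\phi(t)\ln(t/t_0)\le C$.

The same observation gives

$$
\int_{Kt_0}^tT[u,u]\le2\phi(Kt_0/2)\int_0^ts\rho(s)\,ds\le2\phi(Kt_0/2)\int_0^t\phi.
$$

Therefore $\int_{Kt_0}^t\phi\le\frac C{\ln K}\big(1+\int_0^t\phi\big)$. For one fixed large $K$ the last integral can be absorbed, which proves the first bound. The second follows. ∎

For a generic fold, (13) gives $u(\tau_\varepsilon)\ge u_c+c$. Since $F_0'(0)<1$, Lemma 3 applies with $t_0=\tau_\varepsilon$. Also $\phi\ge f/2$ for $t\le c\tau_\varepsilon$. Every solution that is monotone for all times thus satisfies

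$$
Z\asymp\tau_\varepsilon. \tag{25}
$$

## 5 Scaling laws for the mass regulator

In this section $\kappa=0$, and we prove Theorem 1. Put $z=u-u_c=f-\phi$ and $n_\varepsilon(t)=t^{-a}+(t/\tau_\varepsilon)^b$.

Proposition 1 gives $|z|\le Cn_\varepsilon$ for all $t>0$. By concavity, $t\rho(t)\le2(z(t)-z(t/2))\le Cn_\varepsilon(t)$. Equations (19) and (21) then yield

$$
T[z,z]=(1-\lambda)z^2+u_c^2\varepsilon+O(n_\varepsilon^3),\qquad1\le t\le\tau_\varepsilon. \tag{26}
$$

### 5.1 The two power laws

We treat two windows $[t_-,t_+]$ together:

- $[1,t_\varepsilon/C_2]$, with $P(t)=-t^{-a}$;
- $[C_2t_\varepsilon,\tau_\varepsilon]$, with $P(t)=(t/\tau_\varepsilon)^b$.

For $C_2$ large, (13) shows that $\chi=z/P$ lies between two positive constants on each window. There we also have $n_\varepsilon\asymp|P|$.

Fix $t$ in a window and compare $z$ with the power law $\chi(t)P(\cdot)$, which has the same value at $t$. By (18) and (20),

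$$
T[z,z](t)-(1-\lambda)z(t)^2=\int_0^t\big(\rho+\chi(t)P'\big)(t-s)\,P(s)\,\big(\chi(t)-\chi(s)\big)\,ds.
$$

Divide by $P(t)^2$. By (26), the left side becomes $O\big((t_-/t)^{\theta_0}+(t/t_+)^{\theta_0}\big)$, with $\theta_0=\min(a,b)$. For $t\ge2t_-$, the part $s<t_-$ of the right side is at most

$$
\frac C{t|P(t)|}\int_0^{t_-}n_\varepsilon(s)\,ds\le C(t_-/t)^{1-a},
$$

so it can be included in the error.

We now set $x=\ln t$ and $s=te^{-y}$, and regard $\chi$ as a function of $x$. Up to an overall sign, the kernel becomes

$$
\mathcal J(x,y)=\frac{s\,|P(s)|}{P(t)^2}\,\big(\rho+\chi(t)P'\big)(t-s).
$$

From $\rho\ge0$ and $P'(t-s)\ge P'(t)$ we get $\mathcal J\ge ce^{-2y}$. From $t\rho\le Cn_\varepsilon$ we get $\mathcal J\le Cy^{-1-a}$ for $y\le1$ and $\mathcal J\le Ce^{-(1-a)y}$ for $y\ge1$. The following lemma, proved in Appendix A, therefore applies.

**Lemma 4.** *Let $\chi$ be $C^1$ on $[x_-,x_+]$, with $x_+\le\infty$ and $|\chi|\le C$. Put $\ell(x)=\min(x-x_-,x_+-x)$. Suppose that $ce^{-2y}\le\mathcal J\le C(1+y^{-3/2})e^{-y/2}$, and that*

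$$
\mathcal L\chi(x):=\int_0^{x-x_-}\mathcal J(x,y)\big(\chi(x)-\chi(x-y)\big)\,dy
$$

*satisfies $|\mathcal L\chi|\le Ce^{-\theta_0\ell}$ for $x\ge x_-+1$, where $0<\theta_0\le1$. Then $|\chi-\chi_*|\le C'e^{-\theta\ell}$ for some number $\chi_*$ in the closure of the range of $\chi$. The constants $C',\theta>0$ depend only on $c,C,\theta_0$.*

This gives (10) and (11) on the two windows, with $A_\varepsilon,B_\varepsilon\in[c,C]$. For $t\asymp t_\varepsilon$ both statements reduce to $|z|\le Cn_\varepsilon$.

At fixed $t$ the solution depends continuously on the coefficients of $F$, by Gronwall's lemma. Letting $\varepsilon\to0$ and then $t\to\infty$ in (10) shows that $A_\varepsilon\to A_0=:A$.

### 5.2 The first scaling law

The functions $\Psi_\varepsilon(t)=\varepsilon^{-1/2}z(tt_\varepsilon)$ are increasing and concave, and $|\Psi_\varepsilon|+t\Psi_\varepsilon'\le C(t^{-a}+t^b)$. Every sequence $\varepsilon\to0$ thus has a subsequence along which they converge locally uniformly, with derivatives converging almost everywhere. By dominated convergence in (26), and by (10), the limit satisfies

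$$
T[\Psi,\Psi]=(1-\lambda)\Psi^2+u_c^2,\qquad\Psi(t)\underset{t\to0}{\sim}-At^{-a}. \tag{27}
$$

This problem has at most one nondecreasing concave solution. We show it by sliding, in the sense of [21]. Let $\Psi_1,\Psi_2$ be two solutions and let $K>1$. The function $\tilde\Psi(t)=\Psi_2(Kt)$ solves the same equation and exceeds $\Psi_1$ for small $t$. At a first contact time $t$ we would have

$$
0=T[\tilde\Psi,\tilde\Psi]-T[\Psi_1,\Psi_1]=-\int_0^t(\tilde\Psi'+\Psi_1')(t-s)\,(\tilde\Psi-\Psi_1)(s)\,ds<0.
$$

Hence $\tilde\Psi>\Psi_1$ everywhere. Letting $K\to1$ and exchanging the roles gives $\Psi_1=\Psi_2$.

So $\Psi_\varepsilon\to\Psi$. By (11), every limit point of $B_\varepsilon$ equals $\lim_{t\to\infty}t^{-b}\Psi(t)$. This number is $B$.

### 5.3 The second scaling law

The functions $U_\varepsilon(t)=u(t\tau_\varepsilon)$ are increasing and concave with values in $[0,1]$, so $U_\varepsilon'\le1/t$. Since $1/(s_1s_2)$ is integrable on $\Delta_t$, we can pass to the limit in (19) along subsequences. With (11), every limit $U=1-\Phi$ satisfies

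$$
T[U,-M\circ U]=W_0(U),\qquad U(t)-u_c\underset{t\to0}{\sim}Bt^b, \tag{28}
$$

where $M$ is taken at $\varepsilon=0$.

Uniqueness among nondecreasing concave functions with values in $[0,1]$ follows as before. Let $\tilde U(t)=U_2(Kt)$ with $K>1$. At a first contact with $U_1$, the difference of the left sides of (28) is

$$
-\int_0^t\Big[(-M\circ\tilde U)'(t-s)\,(\tilde U-U_1)(s)+U_1'(t-s)\,\big(M(U_1)-M(\tilde U)\big)(s)\Big]ds<0,
$$

while the right sides agree. Hence $U_\varepsilon\to U$.

Finally, Lemma 3 bounds the tails of $\int\phi(t\tau_\varepsilon)\,dt$ uniformly in $\varepsilon$. This gives (12) and completes the proof of Theorem 1. ∎

**Remark 3.** For $p=3$, substitution shows that $\Phi(t)=\frac12e^{-2Bt}$ solves (28). By uniqueness, the final relaxation is the exponential predicted in [4], and $Z\sim\tau_\varepsilon/(4B)$.

## 6 RG with the frequency regulator

For $\kappa>0$ the memory kernel has a negative part, and the result of [8] no longer applies.

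### 6.1 Ergodicity above the singular scale

The following argument adapts the positivity methods of [22, 23].

**Proposition 2.** *Let $F$ have nonnegative coefficients and let $\kappa\ge0$. Then (5) has a unique global solution. It converges to a limit $\phi_\infty\in[0,1]$ with $W(1-\phi_\infty)=0$.*

*Proof.* In the Laplace variable $s$, equation (5) reads

$$
\hat\phi=\frac1{s+1/Y}=\frac1s-\frac1{s^2(Y+1/s)},\qquad Y=1-\frac{\alpha\kappa}{s+\kappa}+\widehat{F(\phi)}.
$$

If $\phi(|t|)$ is positive definite, so is $F(\phi(|t|))$. Then $\operatorname{Re}Y\ge|s|^2/|s+\kappa|^2$ for $\operatorname{Re}s>0$, and $1/(s+1/Y)$ has positive real part.

Consider the iteration that starts from $\phi\equiv1$ and solves (5) with the kernel of the previous iterate. By the above it preserves positive definiteness, and hence the bound $|\phi|\le1$. The usual Picard estimates give local uniform convergence and uniqueness. So $\phi$ is the Fourier transform of a probability measure.

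The second expression for $\hat\phi$ is bounded near every point $i\omega\neq0$. The measure is thus absolutely continuous away from $0$. By the Riemann–Lebesgue lemma, $\phi(t)$ tends to the mass $\phi_\infty$ at $0$. Letting $s\downarrow0$ gives $\phi_\infty=F(\phi_\infty)/(1+F(\phi_\infty))$. ∎

### 6.2 Proof of Theorem 2

By Proposition 1 and (25), it suffices to show that the solution is monotone for all times. For small $\kappa$ we have $\nu(0)>0$. Suppose that $\phi$ or $\nu$ first vanishes at a finite time $t_1$, and put $t_2=\min(t_1,\kappa^{-2})$.

*1. Comparison with the critical solution.* Let $w$ be the solution for $\varepsilon=\kappa=0$. By (10) and concavity, $w'(s)\sim aAs^{-1-a}$. So $w$ is a profile, with $n\asymp(1+s)^{-a}$. For $s\le S=2\kappa^{-2}$,

$$
|\mathcal A[w]-W_\varepsilon(w)|\le C\varepsilon\le C\kappa^{4\delta}n^2.
$$

Apply Lemma 2 with $\sigma=\Lambda_0=\kappa^{\delta/2}$. Then $\Lambda(S)\to0$ as $\kappa\to0$. Part (b) for $s\ge1$, and part (a) for $s\le1$, give a margin $c\kappa^{\delta/2}n^2$. This exceeds both the defect above and the bound in (d). By Lemma 1,

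$$
w(e^{-\Lambda(S)}t)\le u(t)\le w(e^{\Lambda(S)}t),\qquad t\le t_2. \tag{29}
$$

In particular $\phi>f$ on $[0,t_2]$. Moreover, for $t\le t_2$ and $0<x\le1$, the function $t^az(xt)$ is bounded by $Cx^{-a}$ in absolute value. It tends to $-Ax^{-a}$ as $t\to\infty$ and $\kappa\to0$.

*2. A lower bound on $\rho$ up to $t_2$.* Let $t_0$ be a large constant. Since $\rho(t)\ge e^{-Ct}$, there is $c_0\in(0,1)$, depending only on $t_0$, such that $t^{3/2}\rho(t)>c_0$ on $[t_0/2,t_0]\cap[0,t_2]$.

Suppose that $t^{3/2}\rho(t)$ first returns to $c_0$ at some $t\in(t_0,t_2]$. Then $\rho'(t)\le0$, and

$$
\rho(t-y)\ge\rho(t)E(y),\qquad E(y)=(1-y/t)^{-3/2},\qquad y\le t/2.
$$

Write the right side of (17) as $\int_0^{t/2}[\nu(y)\rho(t-y)+\rho(y)\nu(t-y)]\,dy$. We use three facts:

- $\nu\ge0$ on $[0,t]$;
- $\int_0^{t/2}\nu\ge m(0)-M(u(t/2))$;
- $\nu(s)\ge F_\varepsilon'(\phi(t))\rho(s)-\kappa^2e^{-\kappa s}$ for $s\le t$.

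With $I=\int_0^{t/2}\rho\,(E-1)\,dy$, division by $\rho(t)$ gives

$$
F_\varepsilon'(\phi(t))\big(u(t/2)+2I\big)-M(u(t/2))\le\kappa^2\!\int_0^{t/2}\!e^{-\kappa y}(E-1)\,dy+\frac{\kappa^2t^{3/2}e^{-\kappa t/2}}{c_0}\le\frac{C\kappa^\delta}{c_0}\,t^{-a}. \tag{30}
$$

The left side equals $2u_c^{-2}\big[z(t/2)-\lambda z(t)+I\big]+O(t^{-2a}+\varepsilon)$. Also $I=\int_0^{t/2}(z(t/2)-z(y))E'(y)\,dy$. By Step 1 and dominated convergence, $t^a$ times the left side tends to $2Au_c^{-2}\,\Xi(3/2)$ as $t\to\infty$ and $\kappa\to0$, where

$$
\Xi(x)=\lambda-2^a+a\int_0^{1/2}y^{-1-a}\big((1-y)^{-x}-1\big)\,dy.
$$

Folding the Beta integral at $1/2$ and continuing analytically gives

$$
\Xi(1+a)=\lambda+\frac a2\,\frac{\Gamma(-a)^2}{\Gamma(-2a)}=0.
$$

Since $\Xi$ is increasing and $a<1/2$, we have $\Xi(3/2)>0$. Choosing first $t_0$ large and then $\kappa$ small contradicts (30).

Hence $\rho\ge c(1+t)^{-3/2}$ on $[0,t_2]$. Because $\kappa^2e^{-\kappa t}\le C\kappa^{1/2}(1+t)^{-3/2}$, the same lower bound holds for $\nu$. Therefore $t_1>\kappa^{-2}$.

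*3. Later times.* Let $d$ bound the degree of $F_\varepsilon$, and put $\mu=\kappa/(2d)$. By Step 2, for small $\kappa$,

$$
\int_0^{\kappa^{-2}}\nu(y)e^{\mu y}\,dy\ge c\kappa\,e^{1/(4d\kappa)}>m(0).
$$

If $e^{\mu t}\rho(t)$ reached a new minimum at some $t\in(\kappa^{-2},t_1]$, then (17) would make its derivative positive there, which is impossible. Thus $\rho(t)\ge c\kappa^3e^{-\mu t}$ on $[0,t_1]$.

Since $m$ is nonincreasing and $M\ge1$, equation (16) gives $\phi\ge\rho-\kappa e^{-\kappa t}$. We also have $F_\varepsilon'(\phi)\ge c\phi^{d-1}$. Using $\kappa t_1>1/\kappa$, we obtain

$$
\phi(t_1)\ge c\kappa^3e^{-\mu t_1}>0,\qquad\nu(t_1)\ge c\kappa^{3d}e^{-\kappa t_1/2}-\kappa^2e^{-\kappa t_1}>0.
$$

This contradicts the definition of $t_1$. ∎

## 7 Conclusions and outlooks

Finite-scale singularities are present in the untruncated large $N$ flow, at the scale (14). They have two possible origins. The first is the end of a branch of the gap equation, where the correlation function still decays to zero. The second is the glass transition of the regulated dynamics, where the long-time limit of $C_k/r_k$ jumps to $(p-2)/(p-1)$. There the running mass is analytic and $Z_k$ diverges with exponent $\gamma$. A truncation with constant $Z_k$ cannot reproduce this second behavior, and a divergence in the flow of the mass does not by itself signal a glass transition.

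Some questions remain open. For the frequency regulator we have obtained the exponents only for small $k_*r_d/D$, that is, in a strip on the glassy side of the dynamical transition line. For that regulator we have not proved that the amplitudes converge, nor that $Z_k$ is finite far above $k_*$. We have not treated $k<k_*$, finite $N$ or non-centered disorder. Multi-component MCT equations have a similar positivity structure [8, 9], and it would be natural to extend Theorem 1 to them.

## Appendix A. Proof of Lemma 4

We show that the oscillation of $\chi$ decays geometrically. The scheme follows Silvestre's proof of Hölder estimates for nonlocal equations [20], with a barrier suited to a one-sided kernel.

*1. Setting.* Fix $X$ with $\ell(X)$ large. Put $H=\theta_0\ell(X)/4$ and $x_j=X-H+2j$. On $[X-H,X]$ we have $|\mathcal L\chi|\le Ce^{-3H}$.

For a constant $q\in(e^{-1/2},1)$ to be chosen, we construct nested intervals $I_j$ of length $2Cq^j$ such that $\chi\in I_j$ on $[x_j,X]$. We do so as long as $x_j\le X-1$. We start with $I_0=[-C,C]$, which contains all values of $\chi$.

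Suppose that $I_j$ is given, with length $\omega$ and upper end $\chi_+$. Translate so that $x_j=0$. After replacing $\chi$ by $-\chi$ if necessary, the set

$$
\mathcal E=\{x\in[0,1]:\chi(x)\le\chi_+-\omega/2\}
$$

has measure at least $1/2$.

*2. The barrier.* Let $\psi$ be a Lipschitz function with $0\le\psi\le2$, equal to $0$ for $x\le1$ and to $1+e^{-x/4}$ for $x\ge2$. The upper bound on $\mathcal J$ gives $\mathcal L\psi\le C_3$.

For $x\ge3$, the lags $y\le1$ contribute at most $-c'e^{-x/4}$ to $\mathcal L\psi(x)$. The lags $1\le y\le x-2$ contribute a nonpositive amount, and the others at most $C'e^{-x/2}$. So there are constants $c_3>0$ and $\bar x\ge3$ such that $\mathcal L\psi(x)\le-c_3e^{-x/4}$ for $x\ge\bar x$.

With $\mu=ce^{-2\bar x}/(8C_3)$, it follows that for some $c_4>0$,

$$
\tfrac c4e^{-2x}-\mu\,\mathcal L\psi(x)\ge c_4e^{-x/4},\qquad x\ge1. \tag{31}
$$

*3. The contraction.* Suppose that $\tilde\chi=\chi+\mu\omega\psi$ has a maximum larger than $\chi_+$ on $[0,X]$, attained at $x$. Necessarily $x>1$.

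The difference $\tilde\chi(x)-\tilde\chi(x')$ is nonnegative for $x'\in[0,x]$, and at least $\omega/2$ for $x'\in\mathcal E$. For $x'=-y<0$, the nesting of the earlier intervals bounds it below by $-\omega(q^{-1-y/2}-1)$. Therefore

$$
\mathcal L\tilde\chi(x)\ge\omega\Big(\tfrac c4e^{-2x}-o_q\,e^{-x/2}\Big),\qquad o_q=2C\int_0^\infty e^{-y/2}\big(q^{-1-y/2}-1\big)\,dy.
$$

On the other hand $\mathcal L\tilde\chi(x)\le Ce^{-3H}+\mu\omega\,\mathcal L\psi(x)$. Since $\omega\ge2Ce^{-H/2}$ and $x\le H$, these two bounds and (31) imply $c_4\le o_q+e^{-2H}$.

Now $o_q\to0$ as $q\to1$. We fix $q$ with $o_q<c_4/2$ and $1-q\le\mu$, and obtain a contradiction for large $H$. Hence $\chi\le\chi_+-\mu\omega$ on $[2,X]$. We define $I_{j+1}$ by lowering the upper end of $I_j$ by $(1-q)\omega$.

*4. Conclusion.* The oscillation of $\chi$ on $[X-1,X]$ is at most $C'q^{H/2}=C'e^{-\theta\ell(X)}$. For bounded $\ell(X)$ this estimate is trivial. We sum it over unit intervals from $x$ to the midpoint of $[x_-,x_+]$, or to infinity if $x_+=\infty$. This proves the lemma, with $\chi_*$ the value of $\chi$ at the midpoint or its limit at infinity. ∎
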